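\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title{Extremal Functions for Nikolskii's Inequality in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the extremal functions of Nikolskii's inequality from $L^p$ to $L^q$, $1\le p\le 2\le q<\infty$, $p<q$, for functions on $\R^2$ with spectrum in a disc. Up to translations and constant factors there is exactly one, and it is radial. Its profile and the sharp constant are determined by an obstacle problem in a half-plane. The proof rests on a sharp weighted inequality that holds on every line through a maximum point. We also find the band-limited function of least entropy, and we prove versions for convex spectra in which equality characterizes ellipses.
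\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $K\subset\R^d$ be an origin-symmetric convex body. We write $\PW^p(K)$ for the space of complex-valued $f\in L^p(\R^d)$ whose Fourier transform $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ is supported in $K$. Let $\mathbb B$ be the closed unit ball. By Nikolskii's inequality \cite{N}, the constant
\begin{equation}\label{nik}
\mathcal L(d,p,q)=\sup\big\{\|f\|_q/\|f\|_p:\ 0\ne f\in\PW^p(\mathbb B)\big\}
\end{equation}
is finite for $p<q\le\infty$. Finding this constant and the functions that attain it is a classical problem of approximation theory; see \cite{DGT} and the survey \cite{G2}.

Most of what is known concerns $q=\infty$. For $p\ge1$ that problem is convex, and averaging over rotations reduces it to one variable. The case $p=2$ is elementary. The extremal functions have recently been described by Ortega-Cerd\`a, Radchenko and Seip \cite{ORS} for $d=1$ and every $p$, and by Gon\c calves, Radchenko and Ramos \cite{GRR} and Gorbachev \cite{G1} for $p=1$ and every $d$.

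Much less is known for finite $q$. Garsia, Rodemich and Rumsey \cite{Ga} computed $\mathcal L(1,2,4)$ numerically in 1969. Garrido, Persico and Zelent \cite{GPZ} bounded $\mathcal L(1,2,q)$ using the concentration theorem of Abreu and Speckbacher \cite{AS}. In several variables even the reduction to radial functions is a problem: averaging lowers both norms, and symmetric rearrangement does not preserve the spectrum. When $p=2$ and $q$ is an even integer one can rearrange $\widehat f$ instead, as in Lenzmann and Sok \cite{LS}, but this does not give uniqueness. We know of no earlier classification of the extremal functions for any $d\ge2$ and $q<\infty$. Here we give one for $d=2$ and $1\le p\le2\le q<\infty$.

\subsection{Comb Domains}\label{comb}
We recall some classical facts. Let $\U$ be the open upper half-plane. Let $\mathcal R$ be the set of real entire functions $F$ of exponential type $\tau(F)\le1$ that have only real zeros, tend to $0$ at $\pm\infty$, and satisfy $F(0)>0$. Such a function has $\tau(F)>0$, and its zeros $\dots\le x_{-1}<0<x_1\le x_2\le\cdots$ are unbounded in both directions \cite[Lecture 17]{L}. Its \emph{lobes} are the intervals
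\[
I_0=(x_{-1},x_1),\qquad I_j=(x_j,x_{j+1}),\qquad I_{-j}=(x_{-j-1},x_{-j})\quad(j\ge1).
\]
We put $u_j(F)=\max_{I_j}\log|F|$, with the value $-\infty$ if $I_j$ is empty. By Hadamard's factorization, $\log|F|$ is strictly concave on each lobe, and $|F(x+iy)|$ increases with $y\ge0$.

Define $\theta_F=i\log F$ on $\U$, with $\log F(0)$ real. The theorem of MacLane and Vinberg (see \cite[Section 2]{EY}) says that $\theta_F$ maps $\U$ conformally onto the comb domain
\[
\Omega_F=\C\setminus\bigcup_{j\in\mathbb Z}\{j\pi+iu:\ u\le u_j(F)\}.
\]
The parts of $I_j$ to the left and right of its maximum point go to the left and right sides of the $j$-th slit. Moreover, $\log|F(x+iy)|$ equals $\tau(F)y$ plus the Poisson integral of its boundary values \cite[Lecture 16]{L}. It follows that
\begin{equation}\label{asym}
\theta_F(z)/z\to\tau(F)\quad\text{as } z\to\infty \text{ nontangentially in }\U .
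\end{equation}

\subsection{Main Results}
Throughout the paper $1\le p\le2\le q<\infty$. For $0\le t\le1$ let
\[
\Psi(t)=\frac{t^p-t^q}{q-p}\quad(p<q),\qquad \Psi(t)=-t^2\log t\quad(p=q=2),
\]
and let $\Psi(t)=0$ for $t\ge1$. This function increases on $[0,t_*]$ and decreases on $[t_*,1]$, where
\[
-\log t_*=\int_0^1\frac{d\alpha}{(1-\alpha)p+\alpha q}\le\log 2 .
\]
Thus $\frac12\le t_*<1$. For a function $F$ on $\R$ we set
\[
S(F)=\int_\R\Psi(|F(x)|)\,|x|\,dx .
\]
Our first theorem identifies the profile of the extremal functions.

\begin{theorem}\label{line}
There is exactly one function $\Phi(z)=\prod_{k\ge1}(1-z^2/x_k^2)$, with $0<x_1<x_2<\cdots$, that has the following properties:
\begin{enumerate}
\item[(i)] $\Phi$ has exponential type $1$, and $\sigma:=S(\Phi)$ is finite;
\item[(ii)] $|\Phi(x)|<t_*$ for $x\ge x_1$;
\item[(iii)] $\displaystyle\int_0^\infty\frac{q\Psi(|\Phi(x)|)-|\Phi(x)|^p}{x^2-x_k^2}\,x\,dx=0$ for every $k$.
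\end{enumerate}
If $F$ is entire of exponential type at most $1$, tends to $0$ at $\pm\infty$, and satisfies $|F|\le F(0)=1$ on $\R$, then
\begin{equation}\label{lineineq}
S(F)\ge\sigma ,
\end{equation}
with equality only for $F=\Phi$.
\end{theorem}

The function $F$ in \eqref{lineineq} need not be even or real. This is what allows us to deduce our main result.

\begin{theorem}\label{main}
Let $d=2$ and $1\le p\le2\le q<\infty$ with $p<q$. Then
\[
\mathcal L(2,p,q)=p^{1/q}\,q^{-1/p}\,(\pi\sigma)^{1/q-1/p}.
\]
The supremum in \eqref{nik} is attained exactly by the functions $f(x)=c\,\Phi(|x-x_0|)$ with $c\in\C\setminus\{0\}$ and $x_0\in\R^2$.
\end{theorem}

The case $p=q=2$ of Theorem \ref{line} gives a sharp entropy inequality.

\begin{corollary}\label{entropy}
Let $\Phi$ and $\sigma$ correspond to $p=q=2$. If $d=2$, $f\in\PW^2(\mathbb B)$ and $\|f\|_2=1$, then
\[
-\int_{\R^2}|f|^2\log|f|^2\,dx\ \ge\ 1+\log(2\pi\sigma).
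\]
Equality holds if and only if $f$ is a multiple of a translate of $\Phi(|x|)$.
\end{corollary}

\noindent\emph{Remark.} We do not obtain a closed form for $\sigma$. It is determined by (i)--(iii), and also by the obstacle problem at the end of Section \ref{profile}. Our proof does not cover $d\ge3$, or exponents outside the stated range. The dimension is used in \eqref{mu} and in the change of variable $z\mapsto z^2$. The condition $p\le2\le q$ supplies the concavity needed in Section \ref{general}.

\subsection{Organization of the Paper}
In Section \ref{profile} we construct $\Phi$ and an associated subharmonic function. In Section \ref{lines} we prove Theorem \ref{line}, first for functions with real zeros and then in general. Section \ref{app} contains the proofs of Theorem \ref{main} and Corollary \ref{entropy}, in a form valid for all symmetric convex spectra.

\subsection{Notation}
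We write $A\ll B$ for $A\le CB$, where $C$ does not depend on the variables in question. For entire $F$ we put $F^*(z)=\overline{F(\bar z)}$. We set $w(u)=\Psi(e^u)$, so that
\begin{equation}\label{w}
w'(u)=qw(u)-e^{pu}=pw(u)-e^{qu}\quad(u<0),\qquad \int_\R w(u)\,du=\frac1{pq}.
\end{equation}
For subharmonic functions that are bounded above, we use the maximum principle in the form that allows countably many exceptional boundary points \cite[Theorem 3.6.9]{R}.

\section{The Extremal Profile}\label{profile}

The proof of Theorem \ref{line} has three parts.
\begin{enumerate}
\item Minimize $S$ among even functions with real zeros and low side lobes.
\item Transfer the Poisson integral of $\Psi(|\Phi|)$ to the comb domain of the minimizer $\Phi$, and show that it is subharmonic across the slits.
\item Pull this function back by the comb map of a competitor, after reducing to competitors with real zeros.
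\end{enumerate}
This section carries out the first two.

\subsection{Preliminary Results}
Let $\mathcal P$ be the set of products $P(s)=\prod_k(1-s/s_k)$, $0<s_1\le s_2\le\cdots$, such that $P(z^2)$ has exponential type at most $1$,
\[
|P|\le t_*\ \text{ on }[s_1,\infty),\qquad\text{and}\qquad I(P):=\int_0^\infty\Psi(|P(s)|)\,ds<\infty .
\]
For example, $P(z^2)=(3\sin(z/3)/z)^3$ defines an element of $\mathcal P$. If $P\in\mathcal P$ and $F(z)=P(z^2)$, then $S(F)=I(P)$ and $|F|\le1$ on $\R$. By Bernstein's inequality $|F'|\le1$, so $F$ tends to $0$ and belongs to $\mathcal R$. We write
\[
L(s)=\frac{P'(s)}{P(s)}=\sum_k\frac1{s-s_k},\qquad \rho=w'(\log|P|)=q\Psi(|P|)-|P|^p .
\]
Thus $\rho L$ is the derivative of $\Psi(|P|)$ almost everywhere on $(0,\infty)$.

\begin{lemma}\label{sum}
If $P\in\mathcal P$, then $\rho\in L^1(0,\infty)$ and $\displaystyle\sum_k\int_0^\infty\frac{|\rho(s)|}{|s-s_k|}\,ds<\infty$.
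\end{lemma}

\begin{proof}
Put $F(z)=P(z^2)$ and $x_k=\sqrt{s_k}$. On $[0,1]$ let $N(t)=t^p$ if $p<q$, and $N(t)=t^2(2-\log t)$ if $p=q$. Then $N$ is convex and increasing, and $N(t)/t^2$ is nonincreasing. We have $|\rho|\ll N(|P|)$, and $N\ll\Psi$ on $[0,t_*]$. Hence $N(|P|)$ and $\rho$ are integrable.

Let $M(x)\le 1$ be the largest value of $|F|$ and $|F'|$ on $[x-1,x+1]$. Since $F$ is reproduced by convolution with a Schwartz function, $M\ll|F|*\psi$, where $\psi(y)=\frac32(1+|y|)^{-4}$. Jensen's inequality gives $N(M)\ll N(|F|)*\psi$, and so $\int_0^\infty N(M(x))\,x\,dx<\infty$.

Next, $|F(x)|\le M(x)\min(1,|x-x_k|)$, so convexity gives $N(|F(x)|)\le N(M(x))|x-x_k|$. There are $O(x)$ indices with $x_k\le2x$. Therefore
\[
\sum_k\frac{N(|F(x)|)}{|x^2-x_k^2|}\le\sum_{x_k\le2x}\frac{N(M(x))}{x}+\frac43\sum_{x_k>2x}\frac{N(M(x))}{x_k^2}\ll N(M(x)).
\]
Integrating against $x\,dx$ finishes the proof.
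\end{proof}

\subsection{Construction of the Profile}
We vary the zeros one at a time, as Brevig, Chirre, Ortega-Cerd\`a and Seip \cite{BCOS} do for $q=\infty$.

\begin{proposition}\label{exist}
There is a function $\Phi$ as in Theorem \ref{line} that satisfies {\rm(i)--(iii)} and
\begin{equation}\label{mass}
\int_\R|\Phi(x)|^p\,|x|\,dx=q\sigma .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The functional $I$ has a minimizer in $\mathcal P$.}
Take a minimizing sequence $P_n$ and put $F_n(z)=P_n(z^2)$. If $x>0$ and $|F_n(x)|=\frac12$, then $\frac14\le|F_n|\le\frac34$ on $[x,x+\frac14]$, so $x\ll I(P_n)$. Hence $|F_n|<\frac12$ outside a fixed interval. Since $|F_n(z)|\le e^{|\im z|}$, a subsequence of $P_n$ converges locally uniformly to a nonconstant function $P$ with $P(0)=1$. By the theorems of Hurwitz and Hadamard and by Fatou's lemma, $P$ belongs to $\mathcal P$ and is a minimizer.

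Put $\Phi(z)=P(z^2)$. Its type is exactly $1$, since otherwise $P(\alpha s)$, with $\alpha$ slightly larger than $1$, would be a better competitor.

\smallskip
\emph{Step 2. Property {\rm(ii)} and the first variation.}
Let $\mathcal A$ be the finite set of $c>s_1$ with $|P(c)|=t_*$. Then $L=0$ on $\mathcal A$. Replacing $s_k$ by $s_k/(1+\varepsilon a_k)$ multiplies $P$ by $1+\varepsilon a_k\kappa_k$, where $\kappa_k(s)=s/(s-s_k)$.

Let $(a_k)$ be real and finitely supported. By dominated convergence, the derivative of $I$ at $\varepsilon=0$ is $\sum a_k\int\rho\kappa_k$. If $\sum a_k\kappa_k(c)<0$ for all $c\in\mathcal A$, the new function lies in $\mathcal P$ for small $\varepsilon>0$. So the $1+|\mathcal A|$ linear forms in $(a_k)$ that appear here cannot all be negative. By separation in $\R^{1+|\mathcal A|}$, there are $\alpha\ge0$ and $\alpha_c\ge0$, not all zero, such that
\begin{equation}\label{FJ}
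\alpha\int_0^\infty\rho\kappa_k\,ds+\sum_{c\in\mathcal A}\alpha_c\kappa_k(c)=0\qquad\text{for all }k .
\end{equation}

Suppose that $c\in\mathcal A$. Divide \eqref{FJ} by $c-s_k$ and sum over $k$, which Lemma \ref{sum} permits. Since $\sum_k\kappa_k(s)/(c-s_k)=sL(s)/(c-s)$ for $s\neq c$, we get
\[
\alpha\int_0^\infty\rho L\,\frac{s}{c-s}\,ds+\alpha_c\sum_k\frac{c}{(c-s_k)^2}=0 .
\]
The function $\Psi(|P|)-\Psi(t_*)$ is a primitive of $\rho L$ that vanishes at least to second order at $c$. Integrating by parts, we see that the integral equals
\[
\Psi(t_*)+c\int_0^\infty\frac{\Psi(t_*)-\Psi(|P(s)|)}{(c-s)^2}\,ds>0 .
\]
Thus $\alpha=\alpha_c=0$ for every $c\in\mathcal A$, a contradiction. Hence $\mathcal A$ is empty, which is (ii), and \eqref{FJ} becomes $\int\rho\kappa_k=0$.

\smallskip
\emph{Step 3. Property {\rm(iii)}.}
Put $\mu=\int_0^\infty\rho\,ds$. Step 2 says that $\int\rho(s)(s-s_k)^{-1}ds=-\mu/s_k$. Summing over $k$ gives
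\begin{equation}\label{mu}
-\mu\sum_k\frac1{s_k}=\int_0^\infty\rho L\,ds=\Psi(0)-\Psi(1)=0 .
\end{equation}
So $\mu=0$. This proves both \eqref{mass} and (iii).

\smallskip
\emph{Step 4. The zeros are simple.}
Suppose that $s_k=s_{k+1}$, and write $\kappa=\kappa_k$. By (ii), the function $P\cdot(1+\sqrt\varepsilon\kappa)(1-\sqrt\varepsilon\kappa)$ lies in $\mathcal P$ for small $\varepsilon>0$. Hence $\int\rho\kappa^2\le0$.

The function $P\cdot(1+\varepsilon\kappa)^2$ also lies in $\mathcal P$ for small real $\varepsilon$. We may differentiate its integral $I$ twice, because $y\mapsto\Psi(y^2)$ is $C^2$ on $[-1,1]$, $\sqrt{|P|}\,\kappa$ is bounded, and $\kappa$ is bounded at infinity. By \eqref{w} we have $w''=pw'-qe^{qu}$, so the second derivative at $\varepsilon=0$ is
\[
\int_0^\infty(4w''-2w')(\log|P|)\,\kappa^2ds=(4p-2)\int_0^\infty\rho\kappa^2ds-4q\int_0^\infty|P|^q\kappa^2ds<0 .
\]
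This contradicts minimality.
\end{proof}

\subsection{A Subharmonic Function}
Until the end of Section \ref{lines}, $\Phi$ is \emph{any} function as in Theorem \ref{line} with properties (i)--(iii). We write $\Phi(z)=P(z^2)$ and $u_j=u_j(\Phi)$. Then $P\in\mathcal P$, $u_0=0$, and $-\infty<u_j=u_{-j}<\log t_*$ for $j\ge1$.

\begin{proposition}\label{V}
There is a bounded continuous function $V\ge0$ on $\{\re\zeta\ge0\}$, with $V(iu)=w(u)$ for $u\in\R$, that has the following properties.
\begin{enumerate}
\item $V$ is subharmonic in $\{\re\zeta>0\}$. It is harmonic off the slits of $\Omega_\Phi$, and it is not harmonic near any point of a slit with $j\ge1$.
\item For $j\ge1$ we have $V(j\pi+iu)=w(u)$ if $u\le u_j$, and $V(j\pi+iu)<w(u)$ if $u_j<u\le\log t_*$.
\item $V(j\pi+iu)\le1/(\pi^2pq)$ for all $j\ge1$ and $u\in\R$.
\item $|\zeta|^2V(\zeta)\to\sigma/\pi$ as $\zeta\to\infty$ with $\arg\zeta\to\pi/4$.
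\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, $\theta_\Phi$ maps the open first quadrant $Q$ onto $\Omega_+=\Omega_\Phi\cap\{\re\zeta>0\}$. For $\lambda\in\U$ write $\mathcal C[g](\lambda)=\frac1\pi\int_0^\infty g(s)(s-\lambda)^{-1}ds$. For $\zeta=\varphi+iu=\theta_\Phi(z)$ with $z\in Q$, define
\[
V(\zeta)=\im\mathcal C[\Psi(|P|)](z^2),\qquad H(\zeta)=\im\mathcal C[|P|^p](z^2).
\]
These are bounded positive harmonic functions in $\Omega_+$. On both sides of each slit their boundary values are $w(u)$ and $e^{pu}$, and $V=w$ on the imaginary axis. So $V$ extends continuously to the closed half-plane. Since the boundary values are real analytic, $V$ and $H$ are smooth up to each side of a slit, away from its tip.

\smallskip
\emph{Step 1. Two relations between $V$ and $H$.}
Integrate by parts, using $\Psi(1)=0$, and then apply Lemma \ref{sum}, partial fractions and (iii). This gives
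\[
\mathcal C[\Psi(|P|)]'(\lambda)=\mathcal C[\rho L](\lambda)
=\sum_k\frac1{\lambda-s_k}\cdot\frac1\pi\int_0^\infty\Big(\frac{\rho(s)}{s-\lambda}-\frac{\rho(s)}{s-s_k}\Big)ds=L(\lambda)\,\mathcal C[\rho](\lambda).
\]
The corresponding computation for $q=\infty$ and $d=1$ is \cite[Lemma 3.1]{ORS}. With $\lambda=z^2$ we have $d\zeta=iL(\lambda)\,d\lambda$, and hence
\begin{equation}\label{fit}
V_u+iV_\varphi=-i\,\mathcal C[\rho](z^2),\qquad\text{in particular}\qquad V_u=qV-H .
\end{equation}
The density $\rho$ is analytic near each critical point of $P$. So $\nabla V$ has a finite limit at the tip of each slit with $j\geq1$.

The function $W(a)=\Psi(a^{1/p})$ is strictly concave on $[0,1]$. It satisfies $W(0)=0$, and $W'>0$ on $(0,t_*^p)$. Jensen's inequality for the Poisson integral gives
\begin{equation}\label{jensen}
V<W(H)\quad\text{in }\Omega_+ .
\end{equation}

\smallskip
\emph{Step 2. Proof of {\rm(2)}.}
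Let $\delta(u)=e^{-qu}\big(V(j\pi+iu)-w(u)\big)$ on $[u_j,\log t_*]$, so that $\delta(u_j)=0$. For $u>u_j$, \eqref{w} and \eqref{fit} give $\delta'=-e^{-qu}(H-e^{pu})$. If $u>u_j$ and $\delta(u)\ge0$, then $W(H)>W(e^{pu})$ by \eqref{jensen}. Since $W$ increases on $[0,e^{pu}]$, this forces $H>e^{pu}$, that is, $\delta'(u)<0$.

If $\delta(u')\ge0$ for some $u'>u_j$, then $\delta$ attains a nonnegative maximum over $[u_j,u']$ at a point of $(u_j,u']$. There $\delta'\ge0$, a contradiction.

\smallskip
\emph{Step 3. Proof of {\rm(1)}.}
For $u<u_j$, let $n(u)$ be the sum of the normal derivatives of $V$ at $j\pi+iu$ on the two sides of the slit, with normals pointing into $\Omega_+$. Define $m(u)$ in the same way for $H$. By Step 1, $n'=qn-m$, and $n(u)\to0$ as $u\uparrow u_j$.

Fix $u<u_j$ and put $a=e^{pu}$. By concavity and \eqref{jensen}, the harmonic function $W(a)+W'(a)(H-a)-V$ is positive in $\Omega_+$. It vanishes at $j\pi+iu$, so Hopf's lemma on each side gives $W'(a)m(u)>n(u)$. Therefore
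\[
n'(u)<\Big(q-\frac1{W'(e^{pu})}\Big)n(u).
\]
The coefficient is continuous on $(-\infty,u_j]$, because $u_j<\log t_*$. After multiplication by a positive integrating factor, $n$ decreases strictly to $0$ as $u\uparrow u_j$. Hence $n>0$. The distributional Laplacian of $V$ is the measure $n(u)\,du$ on each slit, and the tips contribute nothing since $\nabla V$ is bounded near them. This proves (1).

\smallskip
\emph{Step 4. Proof of {\rm(3)} and {\rm(4)}.}
By (1), $V$ is at most the Poisson integral of $w$ in the right half-plane. Thus $V(\varphi+iu)\le(\pi\varphi)^{-1}\int w$, and (3) follows from \eqref{w}.

By \eqref{asym} and Rouch\'e's theorem, $z=\theta_\Phi^{-1}(\zeta)$ satisfies $z/\zeta\to1$ in the limit considered in (4). Then $\arg z^2\to\pi/2$, and dominated convergence gives $|z|^2V(\zeta)\to I(P)/\pi=\sigma/\pi$.
\end{proof}

\noindent\emph{Remark.} Consider the bounded continuous functions on the closed right half-plane that are subharmonic inside, and are at most $w(\im\zeta)$ on the imaginary axis and on the rays $j\pi+i(-\infty,\log t_*]$, $j\ge1$. By Proposition \ref{V} and the maximum principle in $\Omega_+$, the largest of them is $V$. This obstacle problem involves only $p$ and $q$. Its solution gives $\sigma$ through (4), and its contact set on the rays gives the comb of $\Phi$. The continuity of $\nabla V$ at the tips is the smooth fit condition of optimal stopping theory \cite{PS}.

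\section{The Inequality on a Line}\label{lines}

\subsection{Preliminaries}
On the rays, the inequality $V\le w$ fails near the height $u=0$. The next lemma shows that it still holds on average over each side lobe.

\begin{lemma}\label{lobe}
Let $F\in\mathcal R$ and $j\ne0$, and suppose that $|F|\le1$ on $I_j$. Then
\[
\int_{I_j}\Big\{\Psi(|F(x)|)-V\big(|j|\pi+i\log|F(x)|\big)\Big\}|x|\,dx\ge0,
\]
and the inequality is strict if $u_j(F)>u_j$.
\end{lemma}

\begin{proof}
Let $E(x)$ be $pq$ times the expression in braces. For $0<t<1$ we have
\[
pq\,\Psi(t)=pt^p\int_t^1qy^{q-p-1}dy\ \ge\ pt^p(1-t^q)\ \ge\ b(t):=\min(t,2t^2)(1-t^2).
\]
The last step uses $q\ge 2$ and the log-concavity of $p\mapsto pt^p$ on $[1,2]$. By Proposition \ref{V}(3),
\begin{equation}\label{E}
E\ge b(|F|)-\pi^{-2}.
\end{equation}
The function $b$ is log-concave and exceeds $0.109>\pi^{-2}$ at $\frac12$ and at $0.94$. So $E>0$ where $\frac12\le|F|\le0.94$. Proposition \ref{V}(2) gives $E\ge0$ where $|F|\le\frac12$, and $E>0$ where $u_j<\log|F|\le\log t_*$. This proves the lemma if $|F|\le0.94$ on $I_j$.

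Now suppose that the maximum point $c$ of $|F|$ on $I_j$ has $|F(c)|>0.94$. Let $x_k$ run over the zeros of $F$, and put
\[
\gamma^2=\sum_k(x_k-c)^{-2},\qquad \xi=\gamma|x-c|,\qquad y_k=\frac{x-c}{x_k-c},
\]
so that $\sum y_k^2=\xi^2$. The interval $\{\xi<1\}$ lies in $I_j$. Since $F'(c)=0$, Hadamard's factorization gives $F(x)/F(c)=\prod(1-y_k)e^{y_k}$. The function
\[
-y^{-2}\log\big((1-y)e^y\big)=\int_0^1\frac{\alpha\,d\alpha}{1-\alpha y}
\]
increases for $y<1$, and $|y_k|\le\xi$. Hence
\[
(1-\xi)e^{\xi}\le F(x)/F(c)\le T(\xi):=(1+\xi)e^{-\xi}\qquad(\xi<1).
\]

On $J=\{\xi\le0.8\}$ this yields $0.418\le|F|\le T(\xi)$. Here $T(\xi)\ge T(0.8)=0.808\ldots$ and $b(T(\xi))<0.28<b(0.418)$. By \eqref{E} and log-concavity, $E\ge T-T^3-\pi^{-2}$ on $J$. On $I_j\setminus J$ we have $|F|\le T(0.8)$, so $E\ge0$. Finally, $J$ is symmetric about $c$ and $|x|$ is affine on $I_j$. Therefore
\[
\int_{I_j}E(x)|x|\,dx\ge\frac{2|c|}{\gamma}\int_0^{0.8}\big(T-T^3-\pi^{-2}\big)\,d\xi .
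\]
The right side is positive, because $0.8\,\pi^{-2}<0.082$ and
\[
\int_0^{0.8}T\,d\xi=2-2.8\,e^{-0.8}>0.741,\qquad
\int_0^{0.8}T^3d\xi=\tfrac{26}{27}-\big(3.424+\tfrac2{27}\big)e^{-2.4}<0.646 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{line}: Real Zeros}
We allow the central lobe to rise above $1$, since the general case will require this.

\begin{proposition}\label{real}
Let $F\in\mathcal R$ satisfy $F(0)\ge1$, and $|F|\le1$ on $\R\setminus I_0$. Then $S(F)\ge\sigma$. If equality holds and $\max_\R F=1$, then $F=\Phi$.
\end{proposition}

\begin{proof}
Extend $V$ to the left half-plane by $V(-\bar\zeta)=-V(\zeta)$ for $\re\zeta>0$. By reflection, the extension is harmonic across the positive imaginary axis. Since $u_0(F)\ge0$, the domain $\Omega_F$ omits $i(-\infty,0]$. So $v=V\circ\theta_F$ is bounded and continuous in $\U$, and it is harmonic near every point where $|F|\ge1$.

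\smallskip
\emph{Step 1. The function $v$ is subharmonic in $Q$.}
It suffices to show that $\re\theta_F(z)>0$ whenever $z=x+iy\in Q$ and $|F(z)|<1$. On the open set $\U\cap\{|F|<1\}$ the function $\re\theta_F$ does not vanish, so we may assume that $F(x)\ne0$. The vertical segment from $x$ to $z$ lies in $\{|F|<1\}$, and hence $\re\theta_F$ has constant sign on it.

Now $x>0$ and $|F(x)|<F(0)$. So either $x\in I_j$ with $j\ge1$, or $x$ lies in $I_0$ to the right of the maximum point. In both cases $\re\theta_F>0$ just above $x$, as required.

In the same way $-v(-\bar z)$ is subharmonic in $Q$. At real points $x$ with $F(x)\ne0$, the boundary values satisfy $xv(x)\ge0$. Moreover $|v|=\Psi(|F|)$ on $I_0$. Lemma \ref{lobe} therefore gives
\begin{equation}\label{first}
\int_\R|v(x)|\,|x|\,dx\le S(F).
\end{equation}

\smallskip
\emph{Step 2. Comparison at infinity.}
The function $g(z)=v(z)-v(-\bar z)$ is bounded and subharmonic in $Q$. It vanishes on the imaginary axis. Its boundary value at $x>0$ is $|v(x)|+|v(-x)|$, with countably many exceptions. Hence $g\le\tilde g$, where $\tilde g$ is the Poisson integral in $Q$ of these values. For $z_R=Re^{i\pi/4}$,
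\[
R^2\tilde g(z_R)=\frac1\pi\int_0^\infty\frac{R^4}{s^2+R^4}\,g(\sqrt s)\,ds\le\frac2\pi\int_\R|v(x)|\,|x|\,dx .
\]
On the other hand, \eqref{asym} and Proposition \ref{V}(4) give $R^2g(z_R)\to2\sigma/(\pi\tau(F)^2)$. Thus
\begin{equation}\label{second}
\sigma\le\frac{\sigma}{\tau(F)^2}\le\int_\R|v(x)|\,|x|\,dx .
\end{equation}
Together with \eqref{first}, this proves $S(F)\ge\sigma$.

\smallskip
\emph{Step 3. Equality.}
Let $S(F)=\sigma$ and $\max F=1$. Then $\tau(F)=1$, and Lemma \ref{lobe} gives $u_j(F)\le u_j$ for $j\ne0$.

Suppose that $u_j(F)<u_j$ for some $j\neq0$. Then part of a slit of $\Omega_\Phi$ lies in $\Omega_F$, so $g$ is not harmonic, by Proposition \ref{V}(1). Hence $\tilde g-g$ is positive and superharmonic in $Q$. Outside a small disc it dominates a positive multiple of a Green function of $Q$. This gives $(\tilde g-g)(z_R)\gg R^{-2}$ for large $R$ and makes \eqref{second} strict, a contradiction.

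Thus $\Omega_F=\Omega_\Phi$. By \eqref{asym}, the automorphism $\theta_\Phi^{-1}\circ\theta_F$ of $\U$ is a real translation, so $F(z)=\Phi(z+\beta)$. Finally, $F(0)=1$ forces $\beta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{line}: The General Case}\label{general}
We remove nonreal zeros by concavity in $|F|^2$, a device also used in \cite[Section 3]{AS}. The constraint $|F|\le1$ obstructs the variations we need, so we first relax the problem.

Let $\mathcal G$ be the set of real entire functions $G$ of exponential type at most $2$ that tend to $0$ at $\pm\infty$ and satisfy the following conditions:
\begin{itemize}
\item the set $\{x\in\R:G(x)\ge1\}$ is nonempty, and its least and greatest points satisfy $c_-\le0\le c_+$;
\item $G\ge0$ on $O_G=\R\setminus[c_-,c_+]$.
\end{itemize}
No bound or sign condition is imposed between $c_-$ and $c_+$. For a continuous weight $\omega(x)\ge|x|$ put
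\[
S_\omega(G)=\int_{O_G}Y(G)\,\omega\,dx,\qquad Y(y)=\frac{y^{p/2}-y^{q/2}}{q-p},
\]
with $Y(y)=-\frac12y\log y$ if $p=q$. Then $Y(y)=\Psi(\sqrt y)$ on $[0,1]$. Since $p\le2\le q$, the function $Y$ is strictly concave on $[0,\infty)$.

\smallskip
\noindent\emph{Step 1. If $G$ minimizes $S_\omega$ over $\mathcal G$ and $S_\omega(G)<\infty$, then $G=F^2$ for some $F$ satisfying the hypotheses of Proposition \ref{real}, and $S_\omega(G)\ge\sigma$.}

Suppose that $G$ has a zero outside $O_G$. Nonreal zeros occur in conjugate pairs, and the number of zeros in $[c_-,c_+]$ is even because $G(c_\pm)=1$. So $G$ is divisible by a real quadratic $D$ that is positive on $\overline{O_G}$. The function
\[
r(x)=\frac{(x-c_-)(x-c_+)}{D(x)}
\]
is positive and bounded on $O_G$. For small real $\eta$, the function $G_\eta=G\cdot(1+\eta r)$ equals $1$ at $c_\pm$ and belongs to $\mathcal G$. The integral
\[
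\Lambda(\eta)=\int_{O_G}Y(G_\eta)\,\omega\,dx
\]
is finite and strictly concave near $\eta=0$.

For $\eta>0$, the set $O_G\setminus O_{G_\eta}$ consists of at most two intervals adjacent to $c_\pm$, whose lengths tend to $0$ with $\eta$. On them $0\le G_\eta\le1+O(\eta)$, so $Y(G_\eta)\ge-O(\eta)$. Therefore
\[
\Lambda(0)\le S_\omega(G_\eta)\le\Lambda(\eta)+o(\eta),
\]
and the right derivative of $\Lambda$ at $0$ is nonnegative. Strict concavity then gives $\Lambda(\eta)<\Lambda(0)$ for small $\eta<0$. But for such $\eta$ we have $O_{G_\eta}=O_G$ and $S_\omega(G_\eta)=\Lambda(\eta)$. This contradicts minimality.

So all zeros of $G$ lie in $O_G$, where they have even order. Hence $G=F^2$ with $F\in\mathcal R$ and $[c_-,c_+]\subset I_0$. By log-concavity, $F\ge1$ on $[c_-,c_+]$. Proposition \ref{real} now gives $S_\omega(G)\ge S(F)\ge\sigma$.

\smallskip
\noindent\emph{Step 2. If $\omega(x)/|x|\to\infty$ as $|x|\to\infty$ and $\inf_{\mathcal G}S_\omega<\infty$, then the infimum is attained.}

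Every $G\in\mathcal G$ is bounded on $\R$, so $|G(z)|\ll e^{2|\im z|}$. The maximum principle in $\C\setminus\overline{O_G}$ gives the classical bound
\begin{equation}\label{PL}
\log|G(z)|\le2\big|\im\sqrt{(z-c_-)(z-c_+)}\big| .
\end{equation}

We claim that $c_\pm$ stay bounded along a minimizing sequence $G_n$. By symmetry, consider a function $G$ with $c_+\ge\max(1,|c_-|)$. Choose $x_0>c_+$ with $G(x_0)=\frac12$, and put $X=x_0-\frac12(c_-+c_+)$. For $|z-x_0|\le1/c_+$ we can write
\[
(z-c_-)(z-c_+)=A+B,\qquad A=X^2-\tfrac14(c_+-c_-)^2>0,\qquad |B|\le(2X+1)/c_+ .
\]
Then $|\im\sqrt{A+B}|\le\min\big(|B|^{1/2},|B|A^{-1/2}\big)\le4$, where we use the first bound if $X\le2c_+$ and the second otherwise.

By \eqref{PL} and Cauchy's estimate, $\frac14\le G\le\frac34$ on an interval of length $\gg1/c_+$ starting at $x_0$. Hence $S_\omega(G)\gg\inf_{x\ge c_+}\omega(x)/x$, which proves the claim.

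By \eqref{PL} we now have $|G_n(z)|\ll e^{2|\im z|}$ uniformly in $n$. As in Step 1 of Proposition \ref{exist}, Bernstein's inequality shows that $G_n<\frac12$ outside a fixed interval. Pass to a subsequence such that $G_n\to G$ locally uniformly and $c_\pm(G_n)\to\gamma_\pm$. Then $\gamma_-\le0\le\gamma_+$, $G(\gamma_\pm)=1$, and $0\le G\le1$ outside $[\gamma_-,\gamma_+]$.

By Fatou's lemma, the integral of $Y(G)\omega$ outside $[\gamma_-,\gamma_+]$ is at most $\inf S_\omega$. Since $G$ is uniformly continuous on $\R$ and at most $\frac12$ near infinity, it tends to $0$. Thus $G\in\mathcal G$ and $O_G\subset\R\setminus[\gamma_-,\gamma_+]$. So $G$ is a minimizer.

\smallskip
\noindent\emph{Step 3. The inequality.}

Let $G\in\mathcal G$ with $S_{|x|}(G)<\infty$. Choose a continuous $\chi\ge0$ that tends to infinity so slowly that $\int_{O_G}Y(G)|x|\chi\,dx<\infty$. Steps 1 and 2, with $\omega=|x|(1+\varepsilon\chi)$, give $S_\omega(G)\ge\sigma$. Letting $\varepsilon\to0$, we obtain
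\begin{equation}\label{relaxed}
S_{|x|}(G)\ge\sigma\qquad\text{for all }G\in\mathcal G .
\end{equation}
If $F$ is as in Theorem \ref{line}, then $FF^*\in\mathcal G$ and $S(F)\ge S_{|x|}(FF^*)$. This proves \eqref{lineineq}.

\smallskip
\noindent\emph{Step 4. Equality and uniqueness.}

If $S(F)=\sigma$, then $FF^*$ minimizes $S_{|x|}$ by \eqref{relaxed}. Step 1 and the equality case of Proposition \ref{real} give $FF^*=\Phi^2$. So $F$ has the same zeros as $\Phi$, and $F(z)=e^{i\beta z}\Phi(z)$ with $\beta$ real. This function has type $1+|\beta|$, so $\beta=0$ and $F=\Phi$.

We have shown that any function with properties (i)--(iii) is the unique minimizer of $S$ in the class of Theorem \ref{line}. There is therefore at most one such function, and Proposition \ref{exist} provides one. \qed

\section{Applications}\label{app}

\subsection{Convex Spectra}
Let $K\subset\R^2$ be an origin-symmetric convex body. Let $h(x)=\max_{\xi\in K}x\cdot\xi$ be its support function, and $K^\circ=\{h\le1\}$ its polar body. Every $f\in\PW^p(K)$ is entire and tends to $0$ at infinity in $\R^2$. By the Paley--Wiener--Schwartz theorem it satisfies $|f(x+iy)|\le\|f\|_\infty e^{h(y)}$.

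\begin{proposition}\label{plane}
If $f\in\PW^p(K)$ and $\|f\|_\infty=f(0)=1$, then
\begin{equation}\label{planeineq}
\int_{\R^2}\Psi(|f|)\,dx\ge\sigma|K^\circ| .
\end{equation}
Equality holds if and only if $K$ is an ellipse and $f=\Phi\circ h$. For every ellipse this function belongs to $\PW^p(K)$, and $\|\Phi\circ h\|_p^p=q\sigma|K^\circ|$.
\end{proposition}

\begin{proof}
Let $e_\alpha=(\cos\alpha,\sin\alpha)$. The function $F_\alpha(z)=f(ze_\alpha/h(e_\alpha))$ satisfies the hypotheses of Theorem \ref{line}. In polar coordinates,
\[
\int_{\R^2}\Psi(|f|)\,dx=\int_0^\pi\frac{S(F_\alpha)}{h(e_\alpha)^2}\,d\alpha\ge\sigma\int_0^\pi\frac{d\alpha}{h(e_\alpha)^2}=\sigma|K^\circ| .
\]
Equality holds exactly when $F_\alpha=\Phi$ for almost every $\alpha$, that is, when $f=\Phi\circ h$. In that case $f(x)=1-h(x)^2\sum_k x_k^{-2}+O(|x|^4)$. Since $f$ is smooth, $h^2$ is a quadratic form and $K$ is an ellipse.

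For the last assertion we may take $K=\mathbb B$, after a linear change of variables. The function $\Phi(|x|)$ extends to the entire function $P(z_1^2+z_2^2)$, which is bounded by $e^{|\im z|}$. So its spectrum lies in $\mathbb B$. Its $L^p$ norm is given by \eqref{mass}.
\end{proof}

Theorem \ref{main} is the case $K=\mathbb B$ of the following result.

\begin{theorem}\label{convex}
Let $1\le p\le2\le q<\infty$ with $p<q$, and let $0\neq f\in\PW^p(K)$. Then
\[
\|f\|_q\le p^{1/q}\,q^{-1/p}\,\big(\sigma|K^\circ|\big)^{1/q-1/p}\,\|f\|_p .
\]
Equality holds if and only if $K$ is an ellipse and $f(x)=c\,\Phi(h(x-x_0))$ for some $c\ne0$ and $x_0\in\R^2$.
\end{theorem}

\begin{proof}
After translating $f$ and multiplying it by a constant, we may assume that $\|f\|_\infty=f(0)=1$. Put $A=\|f\|_p^p$, $B=\|f\|_q^q$ and $\Sigma=\sigma|K^\circ|$. By \eqref{planeineq} and the inequality of arithmetic and geometric means,
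\[
A\ge B+(q-p)\Sigma=\frac pq\cdot\frac{qB}p+\Big(1-\frac pq\Big)q\Sigma\ge\Big(\frac{qB}{p}\Big)^{p/q}(q\Sigma)^{1-p/q}.
\]
This is the stated inequality. Equality requires equality in \eqref{planeineq}. Conversely, if $K$ is an ellipse and $f=\Phi\circ h$, Proposition \ref{plane} gives $A=q\Sigma$ and $B=p\Sigma$. Both steps are then equalities.
\end{proof}

\subsection{Entropy}
Take $p=q=2$. Let $0\ne f\in\PW^2(K)$, normalized as above, and put $A=\|f\|_2^2$ and $\Sigma=\sigma|K^\circ|$. By \eqref{planeineq}, the entropy of the probability density $|f|^2/A$ is
\[
\log A+\frac2A\int_{\R^2}\Psi(|f|)\,dx\ \ge\ \log A+\frac{2\Sigma}A\ \ge\ 1+\log(2\Sigma).
\]
The first step is an equality exactly when $K$ is an ellipse and $f=\Phi\circ h$. In that case $A=2\Sigma$ by Proposition \ref{plane}, so the second step is an equality too. Taking $K=\mathbb B$ proves Corollary \ref{entropy}. \qed

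\end{document}
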